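\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{url}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Cubic $P_n$-induced-saturated graphs exist for all large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $P_n$-induced-saturated if it has no induced path on $n$ vertices, but acquires one whenever a single edge is deleted or added. Such graphs are known to exist for all $n\geq5$. Cho, Choi and Park (2019) found cubic examples for nine values of $n$, the largest being $23$, and asked whether there are cubic examples for infinitely many $n$. We show that they exist for every sufficiently large $n$, and that their girth can be arbitrarily large. For each $n\geq 9$ with $n\equiv3\pmod 6$, we also give an explicit cubic example of the smallest possible order.
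\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ is called \emph{$H$-induced-saturated}, or \emph{$H$-IS} for short, if $H$ is not an induced subgraph of $G$, but is an induced subgraph of every graph obtained from $G$ by deleting or adding one edge. The notion goes back to Martin and Smith \cite{martin}, and the name to Axenovich and Csik\'os \cite{axenovich}.

For the path $P_n$ on $n$ vertices, the existence question is settled. There is no $P_4$-IS graph \cite{martin}. Examples were found for $n=6$ by R\"aty \cite{raty}, for all multiples of $3$ by Cho, Choi and Park \cite{cho}, for all $n\geq6$ by Dvo\v{r}\'ak \cite{dvorak}, and for $n=5$ by Bonamy, Groenland, Johnston, Morrison and Scott \cite{bonamy}.

Much less is known about how small the degrees can be. The graphs in \cite{dvorak} have maximum degree $n-3$, and the infinite family in \cite{cho} is $5$-regular. Cho, Choi and Park also found, mostly by computer, cubic $P_n$-IS graphs for $n\in\{6,8,9,12,13,19,21,22,23\}$. They asked whether cubic $P_n$-IS graphs exist for infinitely many $n$ \cite[Question 4.3]{cho}. We prove that only finitely many $n$ can fail, even if short cycles are forbidden.

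\begin{theorem}\label{main}
For each $g$ and all sufficiently large $n$, there is a cubic $P_n$-induced-saturated graph of girth at least $g$ on $4\lceil (n+2)/3\rceil$ vertices.
\end{theorem}

The proof of Theorem \ref{main} is probabilistic. The original question also has a short explicit answer.

\begin{theorem}\label{explicit}
For each $j\geq1$, the incidence graph of the translates of $\{0,1,3\}$ in $\mathbb Z_{4j+3}$ is a cubic $P_{6j+3}$-induced-saturated graph on $8j+6$ vertices.
\end{theorem}

These graphs are about as small as they can be. If $G$ is cubic and $P_n$-IS with $n\geq5$, then adding an edge shows that some $n$ vertices of $G$ induce exactly $n-2$ edges. These vertices send $n+4$ edges to the rest of $G$, so $|V(G)|\geq(4n+4)/3$. Hence the order in Theorem \ref{explicit} is the minimum, and the order in Theorem \ref{main} exceeds the minimum by at most four.

Section 2 contains both constructions. We verify the explicit one in Section 3 and the random one in Section 4.

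\section{Constructions}

\subsection{The explicit construction}
Let $j\geq1$ and $N=4j+3$. The graph $\Gamma_j$ has \emph{points} $x_i$ and \emph{lines} $y_i$ for $i\in\mathbb Z_N$, and $y_i$ is adjacent to $x_i,x_{i+1},x_{i+3}$. Two distinct points lie on a common line exactly when their cyclic distance is at most three, and this line is then unique. The shift $i\mapsto i+1$ and the exchange $x_i\leftrightarrow y_{-i}$ are automorphisms.

The graph $\Gamma_1$ is the Heawood graph, one of the examples of \cite{cho}. Extending a sporadic example to a cyclically symmetric family is also the method of \cite{cho} and \cite{dvorak}.

\subsection{The random construction}
A \emph{code} in a cubic graph $G$ is a set $T$ meeting every closed neighbourhood $N[v]$ in exactly one vertex (a perfect code in the sense of Biggs \cite{biggs}). It contains a quarter of the vertices, and $G-T$ is a disjoint union of cycles. We call $T$ \emph{unicyclic} if $G-T$ is a single cycle.

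We aim for a graph in which any two non-adjacent vertices lie on different cycles of some $G-T$ with exactly two cycles. A new edge between them then gives an induced path through almost all of both cycles. Without a new edge, so long a path will require a unicyclic code, and we exclude these by parity.

A cubic graph is \emph{coloured} if its vertices have colours $0,1,2,3$ and each colour class $V_\gamma$ is a code. Suppose that $xy$ and $x'y'$ are disjoint edges, where $x,x'$ have the same colour and so do $y,y'$. To \emph{switch} them is to replace them by $xy'$ and $x'y$. This preserves every code that contains both or neither of $x,x'$, and both or neither of $y,y'$. In particular, the graph stays coloured.

A \emph{lift} of a graph $B$ has vertex set $V(B)\times\Omega$. For each edge $xy$ of $B$ there is a permutation $\pi_{xy}=\pi_{yx}^{-1}$ of $\Omega$, and $(x,\omega)$ is joined to $(y,\pi_{xy}(\omega))$. Colourings and codes pass to lifts by taking preimages. The cycles above a cycle of $B$ correspond to the cycles of the product of the permutations along it.

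Fix $g$, which we may assume is at least $10^4$. Let $n$ be large, and put $M=\lceil(n+2)/3\rceil$ and $h=\lceil3\log_2n\rceil$. Implied constants may depend on $g$.

\medskip
\noindent\textbf{Step 1: many unicyclic codes.}
Let $K^0$ be the prism on $\mathbb Z_{12(20h+1)}\times\{0,1\}$, in which $(i,s)$ is adjacent to $(i\pm1,s)$ and $(i,1-s)$, and has colour $i+2s \bmod 4$. Deleting a colour class leaves a single cycle, which goes once around the prism and repeats its three colours periodically. Divide the prism into $20h+1$ blocks of twelve consecutive rungs. In one block, fix a path $Z=z_1z_2z_3z_4$ coloured $1,2,3,1$. Assign $5h$ of the other blocks to each colour, and insert a \emph{gadget} into each of them. We describe this for colour $0$; for the other colours, permute the names.

Take a path $p_1\ldots p_6$ in the block coloured $1,2,3,1,2,3$, and three new coloured copies $K^1,K^2,K^3$ of $K_4$. Write $c^i$ for the vertex of colour $c$ in $K^i$. For each pair $\{\alpha,\beta\}\subset\{0,1,2,3\}$, switch an edge of $K^\alpha$ with an edge of $K^\beta$, using edges whose ends have the two colours other than $\alpha,\beta$. In $K^0$ we use the edges $p_1p_2$, $p_3p_4$ and $p_5p_6$.

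Each $V_\gamma$ stays unicyclic. Indeed, only the three switches with $\gamma\in\{\alpha,\beta\}$ affect its complement, and they merge four cycles into one. Let $B_0$ be the graph with all the gadgets inserted.

To \emph{flip} the gadget above, replace $0^1,0^2,0^3$ by $1^1,2^2,3^3$ in $V_0$. The new set is a code before the six switches and avoids all twelve switched edges, so it is a code afterwards. The only change to the complementary cycle is that its part from $p_1$ to $p_6$ becomes
\[
p_1,2^3,0^1,3^2,p_4,p_5,3^1,0^2,1^3,p_2,p_3,1^2,0^3,2^1,p_6.
\]
Thus flipping any set of gadgets assigned to $\gamma$ turns $V_\gamma$ into a unicyclic code.

Split the gadgets assigned to $\gamma$ into five groups of size $h$. Each group gives a \emph{$\gamma$-family} of $2^h-1$ unicyclic codes, obtained by flipping its non-empty subsets. All of these codes agree with $V_\gamma$ outside the gadgets of the group, and in particular on $Z$.

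\medskip
\noindent\textbf{Step 2: removing short cycles.}
Call a path in $B_0$, or in a lift of $B_0$, \emph{plain} if it projects bijectively to a path of $B_0$ that misses some colour. Single vertices and edges are plain, and $O(h)$ plain paths start at each vertex. Fix $\tau$ with $2^\tau\geq g$. We take $\tau$ successive cyclic lifts, a standard way of raising girth. Along with each graph $B_i$ we keep a set $\mathcal P_i$ of directed paths, closed under reversal and taking subpaths. We start with the set $\mathcal P_0$ of plain paths of $B_0$.

Given $B_i$, let $p$ be the least prime exceeding $|\mathcal P_i|^2+40$. Lift $B_i$ using independent uniformly random translations of $\mathbb Z_p$. Two distinct paths with the same first and last vertices have the same total translation with probability $1/p$. A unicyclic code ceases to be unicyclic with probability $1/p$, so this happens to more than half of a given family with probability at most $2/p$. There are twenty families. Hence we can fix a lift $B_{i+1}$ in which at least half of each family stays unicyclic, and distinct members of $\mathcal P_i$ with the same first and last vertices have different total translations. Discard from the families the codes that are no longer unicyclic.

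Let $\mathcal P_{i+1}$ consist of the lifts of all non-backtracking concatenations $PQ$ with $P,Q\in\mathcal P_i$. These lifts are paths. Otherwise a final part of $P$ and the reverse of an initial part of $Q$ would be distinct members of $\mathcal P_i$ with the same ends and the same total translation. Also $|\mathcal P_{i+1}|\leq p|\mathcal P_i|^2$.

Put $B=B_\tau$ and $|V(B)|=4m$, so that $m=(\log n)^{O(1)}$. Each family still has at least $(2^h-1)/2^\tau\geq n^2$ members. By induction, every non-backtracking concatenation of at most $2^\tau$ plain paths of $B$ is a path. Therefore
\begin{equation}\label{plain}
\text{no cycle in a lift of $B$ is a concatenation of at most $g$ plain paths.}
\end{equation}
From now on, $Z=z_1z_2z_3z_4$ denotes a fixed path of $B$ above the original one.

\medskip
\noindent\textbf{Step 3: an even lift.}
Write $M=mL+r$, where $L$ is even and $m\leq r<3m$. Let $\widetilde B$ be the lift of $B$ given by independent uniformly random \emph{even} permutations of $\{1,\ldots,L\}$. Apart from the parity restriction, this is the model of Amit and Linial \cite{amit}.

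\medskip
\noindent\textbf{Step 4: adjusting the order.}
Independently of the permutations, choose a uniformly random sequence of $3r$ distinct vertices above $z_1$. Take the paths above $Z$ that start at them, and split these into $r$ triples. For a triple $a_1a_2a_3a_4$, $b_1b_2b_3b_4$, $c_1c_2c_3c_4$, add a coloured copy of $K_4$ on \emph{new} vertices $0^*,1^*,2^*,3^*$. Switch $1^*2^*$ with $a_1a_2$, switch $2^*3^*$ with $b_2b_3$, and switch $3^*1^*$ with $c_3c_4$. The result is our graph $G$. It is coloured, cubic and has $4M$ vertices. The $3r$ switched edges of $\widetilde B$ are called \emph{removed}.

Suppose that a code $T$ of $B$ agrees with $V_\gamma$ on $Z$. Its lift $\widetilde T$, together with the new vertices of colour $\gamma$, is a code $T^*$ of $G$. If $\gamma\neq0$, then $G-T^*$ arises from $\widetilde B-\widetilde T$ by replacing $r$ edges, all above the same edge of $Z$, by paths of length four. If $\gamma=0$, then the paths of each triple are replaced by
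\[
a_1\,2^*\,b_3b_4,\qquad b_1b_2\,3^*\,c_4,\qquad c_1c_2c_3\,1^*\,a_2a_3a_4,
\]
so the permutation along $Z$ is multiplied by $r$ cycles of length three. In both cases, the cycles of $G-T^*$ above any one cycle of $B-T$ correspond to the cycles of an even permutation of $\{1,\ldots,L\}$. Since $L$ is even, an $L$-cycle is odd, and so
\begin{equation}\label{parity}
G-T^*\text{ has at least two cycles.}
\end{equation}

\section{Proof that the explicit construction works}

\begin{claim}\label{free1}
The graph $\Gamma_j$ has no induced $P_{6j+3}$.
\end{claim}

\begin{proof}
Suppose that $P$ is such a path. Its order is odd, so by symmetry we may assume that both its ends are points. It then has $3j+2$ points and $3j+1$ lines. Call the other $j+1$ points \emph{holes}, and call a line \emph{usable} if it contains exactly one hole. Every line of $P$ is usable. Thus every point of $P$ is on a usable line, and a point of $P$ on only one usable line is an end of $P$.

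There are $3j+3$ incidences between holes and lines, and the lines of $P$ account for all but two. So at most one pair of holes is at cyclic distance three or less. The $j+1$ gaps between consecutive holes have total length $4(j+1)-1$. Hence exactly one gap has length $s\leq3$, and we may assume that it lies between the holes $x_0$ and $x_s$. The other gaps have length at least four, with total excess $3-s$ over four.

If $s=3$, then the lines $y_{-2},y_0,y_1$ through $x_1$ contain $0,2,0$ holes respectively. None is usable, a contradiction.

If $s=2$, then there is a gap of length five, say from $x_a$ to $x_{a+5}$ with $2\leq a\leq N-5$. The only lines with points both inside and outside $I=\{x_1,\ldots,x_{a+3}\}$ are $y_{-2},y_{-1},y_0,y_{a+1},y_{a+2},y_{a+3}$. Of these only $y_0$ and $y_{a+2}$ are usable, and their points outside $I$ are holes. So $P$ cannot connect $x_1$ to $x_{a+4}$, a contradiction.

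Finally let $s=1$. There are either two gaps of length five or one of length six. The point $x_3$ lies on $y_0$, which has two holes, and on $y_2$ and $y_3$, which are usable only if $x_5$ or $x_6$ respectively is a hole. These cannot both be holes. So $x_3$ is an end of $P$, and the gap starting at $x_1$ does not have length six.

Consider a gap of length five or six, from $x_a$ to $x_b$. If $x_a\neq x_1$, then $y_{a-2}$ and $y_{a+1}$ have no holes, so $x_{a+1}$ is an end. If $x_b\neq x_0$, then $y_{b-4}$ and $y_{b-2}$ have no holes, so $x_{b-1}$ is an end. Two gaps of length five therefore give at least two ends other than $x_3$. A gap of length six gives the end $x_{a+1}$, and also the end $x_{a+2}$, as $y_{a+1}$ and $y_{a+2}$ have no holes. Either way $P$ has three ends, which is impossible.
\end{proof}

For both constructions, deleting an edge reduces to adding one.

\begin{claim}\label{delete}
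Let $F$ be a triangle-free cubic graph with no induced $P_n$, in which every edge addition creates an induced $P_n$. Then every edge deletion creates one too.
\end{claim}

\begin{proof}
Let $wz$ be an edge, and let $u,v$ be the other neighbours of $w$. They are non-adjacent, so $F+uv$ has an induced $P_n$. This path uses the edge $uv$, and so avoids $w$. Replacing $uv$ by $uwv$ gives an induced $P_{n+1}$ in $F-wz$.
\end{proof}

\begin{claim}\label{add1}
Joining any two non-adjacent vertices of $\Gamma_j$ creates an induced $P_{6j+3}$.
\end{claim}

\begin{proof}
We describe paths and cycles by the indices of their points, leaving out the line between two consecutive points. For $a\leq b$ with $a\equiv b\pmod4$, let $\sigma(a,b)$ be the concatenation of the triples $q+2,q+1,q+3$ for $q=a,a+4,\ldots,b-4$. It is empty if $a=b$. The sequence $a-1,\sigma(a,b)$ is a path ending at $x_{b-1}$. Its lines are $y_{q-1},y_{q+1},y_q$ for these $q$, and their third points are $x_q,x_{q+4},x_q$.

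Let $C$ be the cycle $2,\sigma(3,N),2$, whose last line is $y_{N-1}$. It has $6j+2$ vertices, and the vertices outside it are
\[
x_0,\ x_1,\ x_3,x_7,\ldots,x_{4j-1}\qquad\text{and}\qquad y_0,\ y_1,y_5,\ldots,y_{4j+1}.
\]
The third point of each line of $C$ is outside $C$, so $C$ is induced. Neither end of the edge $y_0x_1$ has a neighbour on $C$. So if we join $x_1$ to any $v\in V(C)$, we obtain an induced $P_{6j+3}$ by starting with $y_0,x_1,v$ and following $C$ until just one of its vertices is unused.

By symmetry, we may assume that the added edge has $x_1$ as an end. If the other end is $x_{1+d}$ with $1\leq d<N$, then it is on $C$ unless $d\equiv2\pmod4$. In that case we exchange the roles of the two ends, which replaces $d$ by $N-d\equiv1\pmod 4$.

The neighbours of $x_1$ are $y_0,y_1,y_{4j+1}$, so only the pairs $x_1y_{4i+1}$ with $1\leq i\leq j-1$ remain. Put $a=4i+2$, and shift the pair to $x_4y_{a+2}$. Consider the two paths
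\[
4,1,3,5,\sigma(6,a),y_{a-1}\qquad\text{and}\qquad y_{a+2},a+3,a+1,a+4,\sigma(a+5,N),y_{N-1}.
\]
The points they omit have indices $2,6,\ldots,a$, then $a+2$, then $a+5,a+9,\ldots,N$. Each internal line contains one omitted point, and each of the three end lines contains two. So the union of the paths is an induced subgraph. It has $3j+1$ points and $3j+2$ lines, and the edge $x_4y_{a+2}$ turns it into a $P_{6j+3}$.
\end{proof}

As $\Gamma_j$ is bipartite, Claims \ref{free1}, \ref{delete} and \ref{add1} prove Theorem \ref{explicit}.

\section{Proof that the random construction works}

We write \emph{whp} for `with probability tending to $1$ as $n\to\infty$'. A \emph{piece} is a path of $G$ that is either a single edge or a plain path of $\widetilde B$.

\begin{claim}\label{sparse}
The following hold whp.
\begin{enumerate}
\item[(i)] No two removed edges are linked in $\widetilde B$ by a concatenation of at most $g$ plain paths. In particular, they are at distance more than $g$.
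\item[(ii)] No cycle of $G$ is a concatenation of fewer than $g$ pieces. In particular, $G$ has girth at least $g$.
\item[(iii)] Any $u\leq L^{4/5}$ vertices of $\widetilde B$ span at most $41u/40$ edges.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $\widetilde B$ and one of the $3r$ chosen paths. Only $(\log n)^{O(1)}$ vertices can be reached from it along at most $g$ plain paths. Any other chosen path is uniformly distributed among $L-1$ disjoint paths. So (i) fails with probability $(\log n)^{O(1)}/L$.

Assume (i), and suppose that a cycle violates (ii). By \eqref{plain} it contains a new vertex. The new vertices induce a forest, so the cycle also contains a maximal subpath $Q$ in $\widetilde B$. Each end of $Q$ has a new neighbour, and so lies on a removed edge. The two ends are distinct, since no vertex of $\widetilde B$ has two new neighbours. By (i) they lie on the same removed edge, and adding this edge to $Q$ contradicts \eqref{plain}.

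For (iii), put $f=\lfloor41u/40\rfloor+1$. Any $f$ prescribed edges are all present with probability at most $(2/L)^f$. We can specify an edge inside a set of $u$ vertices by one of the $3u$ half-edges and by its other end. So the probability that some $u$ vertices span $f$ edges is at most
\[
\binom{4mL}{u}2^{3u}\Big(\frac{2u}{L}\Big)^{f}\leq\Big(O(m)(u/L)^{1/40}\Big)^u.
\]
The sum of these bounds over $1\leq u\leq L^{4/5}$ tends to zero.
\end{proof}

We next show that every approximate code of $\widetilde B$ is close to the lift of a code of $B$. The first moment calculation compares the entropies of stars and edges, as in the work of Backhausz and Szegedy \cite{backhausz}. It needs the following inequality, in which $\eta(x)=-x\ln x$ and $\eta(0)=0$.

\begin{claim}\label{ineq}
If $a_1,a_2,a_3\geq0$ have sum $s\leq1$, then
\[
\frac13\sum_i\eta(a_i)-\frac12\sum_i\eta(s-a_i)\leq-\frac23s(1-s).
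\]
\end{claim}

\begin{proof}
Write $a_i=sq_i$, where $\sum q_i=1$ and $q_1$ is largest. The left side equals
\[
\frac s6\Big(2\sum_i\eta(q_i)-3\sum_i\eta(1-q_i)\Big)-\frac23\eta(s).
\]
Since $\eta(s)\geq s(1-s)$, it suffices to show that the bracket is at most zero. Put $x=1-q_1\leq2/3$ and $b(x)=\eta(x)+\eta(1-x)$. By concavity, $\sum\eta(q_i)\leq b(x)+x\ln2$.

The function $\psi(q)=\eta(1-q)$ is concave with $\psi(0)=0$, so it is subadditive and $\psi(q)/q$ is non-increasing. Hence $\sum\psi(q_i)$ is at least $b(x)$, and also at least $f(x)=\eta(x)/(1-x)$. For $x\leq1/2$ the first bound suffices, as $b(x)\geq2x\ln2$. For $x\geq1/2$ we need $3f(x)\geq2(b(x)+x\ln2)$. Equality holds at $x=1/2$. From there on, the right side has derivative at most $2\ln2<3/2$, while
\[
3f'(x)=3\cdot\frac{-\ln x-(1-x)}{(1-x)^2}\geq\frac32. \qedhere
\]
\end{proof}

Call a vertex $v$ \emph{bad} for a set $U$ if $|N[v]\cap U|\neq1$.

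\begin{claim}\label{rigid}
Whp, every $U\subseteq V(\widetilde B)$ with at most $t=6r+16$ bad vertices differs from the lift of some code of $B$ in at most $L^{3/4}$ vertices.
\end{claim}

\begin{proof}
The \emph{pattern} of a vertex $v$ is the projection of $N[v]\cap U$ to $B$. Fix, for each $x\in V(B)$, the number of vertices above $x$ with each pattern, allowing at most $t$ bad vertices in total. There are $L^{O(m)}$ ways to do this. These numbers determine the proportion $p_x$ of the vertices above $x$ that lie in $U$. An edge above $xy$ has one of four types, according to which of its ends lie in $U$, and the numbers also determine the frequency of each type. (If $x$ and $y$ prescribe different frequencies, no such $U$ exists.) Let $q_{xy}$ be the frequency of the type with neither end in $U$.

Let $H_x$ be the entropy of the distribution of patterns above $x$, and $H_{xy}$ that of the distribution of types above $xy$. There are at most $\exp(L\sum_xH_x)$ ways to assign the patterns to the vertices. An assignment comes from a set $U$ only if every $\pi_{xy}$ matches vertices that prescribe the same type. The probability of this for one edge $xy$ is at most twice the reciprocal of a multinomial coefficient, and so at most $2(L+1)^4\exp(-LH_{xy})$. The expected number of sets $U$ with the given numbers is therefore at most
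\[
L^{O(m)}\exp(L\Phi),\qquad\text{where }\Phi=\sum_{x\in V(B)}H_x-\sum_{xy\in E(B)}H_{xy}.
\]

Put $\delta=\sqrt{t/L}$. We have $|\eta(a)-\eta(a')|=O(\sqrt{|a-a'|})$ on $[0,1]$, and all but at most $t$ patterns are singletons. Hence
\[
H_x=\sum_{y\in N[x]}\eta(p_y)+O(\delta),\qquad H_{xy}=\eta(p_x)+\eta(p_y)+\eta(q_{xy})+O(\delta).
\]
As $B$ is cubic, this gives
\[
\Phi=\sum_x\Big(\frac13\sum_{y\sim x}\eta(p_y)-\frac12\sum_{y\sim x}\eta(q_{xy})\Big)+O(m\delta).
\]
Let $x$ have neighbours $y_1,y_2,y_3$. Among the vertices above $x$ that are not bad, let $a_i$ be the proportion with pattern $\{y_i\}$, and put $s=a_1+a_2+a_3$. Up to errors $O(t/L)$ we have $p_{y_i}=a_i$, $q_{xy_i}=s-a_i$ and $p_x=1-s$. So Claim \ref{ineq} yields
\[
L\Phi\leq-\frac23L\sum_xp_x(1-p_x)+L^{1/2}(\log n)^{O(1)}.
\]

It follows that whp every $U$ as in the statement has $p_x(1-p_x)<L^{-1/3}$ for all $x$. Then each $p_x$ is within $2L^{-1/3}$ of $0$ or $1$. Since $\sum_{y\in N[x]}p_y=1+O(t/L)$, the set $\{x:p_x>1/2\}$ is a code of $B$. Its lift differs from $U$ in at most $8mL^{2/3}\leq L^{3/4}$ vertices.
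\end{proof}

\begin{claim}\label{free2}
Whp, $G$ has no induced $P_n$.
\end{claim}

\begin{proof}
Assume the conclusions of Claims \ref{sparse} and \ref{rigid}. Suppose that $P$ is an induced $P_n$, and let $S=V(G)\setminus V(P)$. Every closed neighbourhood in $G$ meets $S$, and
\[
\sum_{v\in V(G)}\big(|N_G[v]\cap S|-1\big)=4|S|-4M=4(3M-n)\leq16.
\]
So the set $X$ of vertices that are bad for $S$ in $G$ has size at most $16$. Let $R$ be the set of ends of removed edges. In $\widetilde B$, every vertex that is bad for $U=S\cap V(\widetilde B)$ lies in $X\cup R$. By Claim \ref{rigid}, there is a code $T$ of $B$ such that $\Delta=U\triangle\widetilde T$ has size at most $L^{3/4}$.

We first show that $\Delta$ has bounded size. Let $F$ be the subgraph of $\widetilde B$ formed by the edges meeting $\Delta$. A vertex of $\widetilde B$ outside $X\cup R$ has either zero or two members of $\Delta$ in its closed neighbourhood, so all leaves of $F$ lie in $X\cup R$. Let $K$ be a component of $F$, with $u\leq4L^{3/4}$ vertices and $\ell$ leaves. At least $u/4$ of its vertices are in $\Delta$, and these have degree three. Summing degrees and using Claim \ref{sparse}(iii), we get $2u+u/4-\ell\leq41u/20$, that is, $\ell\geq u/5$.

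If $K$ meets more than one removed edge, choose a vertex of $K$ on each. By Claim \ref{sparse}(i), the balls of radius $40$ in $K$ around these vertices are disjoint and have at least $40$ vertices each. So in any case $K$ meets at most $1+u/40$ removed edges, and $\ell\leq18+u/20$. It follows that $u\leq120$. Hence $K$ is a tree by \eqref{plain}, and it meets at most one removed edge. It has at least three leaves, so it contains a vertex of $X$. Thus $F$ has at most $16$ components, and $|\Delta|\leq1920$.

Next we deal with the new vertices. Call a copy of $K_4$ added in Step 4 \emph{clean} if its four vertices and their six outside neighbours avoid $X\cup V(F)$. At most $32$ of the $r$ copies are not clean, so a clean copy exists. Let $xy$ be a removed edge belonging to a clean copy, and let $y^*$ be the vertex of that copy with the colour of $y$. We obtain $N_G[x]$ from $N_{\widetilde B}[x]$ by replacing $y$ with $y^*$. The set $S$ meets $N_G[x]$ once, and agrees with $\widetilde T$ on $N_{\widetilde B}[x]$. Therefore
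\[
y^*\in S\quad\text{if and only if}\quad y\in\widetilde T.
\]
Applying this with $y$ above $z_1$ and with $y$ above $z_4$, we see that $T$ contains both or neither of $z_1,z_4$. Members of a code are at distance at least three, so $T\cap V(Z)$ is $\emptyset$, $\{z_1,z_4\}$, $\{z_2\}$ or $\{z_3\}$. Thus $T$ agrees with a colour class on $Z$, and the code $T^*$ of $G$ is defined. In each clean copy, $S$ and $T^*$ agree at $1^*,2^*,3^*$, and hence also at $0^*$, since both meet $N_G[0^*]$ once. We conclude that $|S\triangle T^*|\leq1920+4\cdot32=2048$.

Finally, put $W=T^*\setminus S$ and $D=S\setminus T^*$. Every cycle of $G-T^*$ meets $D$, because $P$ is acyclic. None lies inside $D$, because the girth is at least $10^4$. So $D$ induces a union of subpaths of these cycles, say $\rho$ of them, and $\rho\geq2$ by \eqref{parity}. Deleting $D$ from the cycles leaves $\rho$ paths, which are the components of $P-W$. Hence $\rho\leq|W|+1$, and in particular $W\neq\emptyset$.

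The vertices of $W$ have $3|W|$ distinct neighbours, all outside $T^*$. Each of these is in $D$ or adjacent to $D$, since otherwise it would have degree three in $P$. Assign each to a component of $G[D]$ that contains it or is adjacent to it. The set $W\cup N(W)\cup D$ has fewer than $10^4$ vertices, so it induces a forest. Contracting each component of $G[D]$ together with its assigned vertices gives a forest with $|W|+\rho$ vertices and at least $3|W|$ edges. So $\rho\geq2|W|+1>|W|+1$, a contradiction.
\end{proof}

\begin{claim}\label{add2}
Whp, joining any two non-adjacent vertices of $G$ creates an induced $P_n$.
\end{claim}

\begin{proof}
Say that a code of $G$ \emph{separates} $u$ and $v$ if its complement consists of exactly two cycles, one through $u$ and the other through $v$. Given such a code, delete one neighbour of $u$ and one neighbour of $v$ from the cycles. What is left is an induced path of $G+uv$ on $3M-2\geq n$ vertices. So it is enough to separate every non-adjacent pair.

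Say that a colour $\gamma$ \emph{suits} distinct vertices $u,v$ if neither has colour $\gamma$, and no path from $u$ to $v$ in $G-V_\gamma$ is a concatenation of at most six pieces. If Claim \ref{sparse}(ii) holds, then some colour suits each non-adjacent pair. Indeed, $G$ has at most one path from $u$ to $v$ made of at most six pieces, since two would give a cycle made of at most twelve. If this path exists, its first three vertices have different colours, and we let $\gamma$ be one of these that appears on neither $u$ nor $v$. If it does not exist, any colour appearing on neither will do.

Now fix distinct $u,v$ and a colour $\gamma$ appearing on neither. We show that the probability that $\gamma$ suits $u,v$ but no code separates them is $O(L^{-3})$. There are only $O(M^2)=o(L^3)$ choices of $u,v,\gamma$, so this will finish the proof.

Choose three of the five $\gamma$-families so that neither $u$ nor $v$ lies above a vertex added in one of their gadgets. Then $u,v\notin T^*$ for every code $T$ in these families. Call an edge of the cycle $B-T$ \emph{free} for $T$ if it has an end of colour $\gamma$. The free edges lie above the flipped gadgets, and each flipped gadget supplies some. Hence distinct codes have different sets of free edges, and codes from different families have no free edge in common.

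Condition on the vertices chosen in Step 4, and on the permutations of all edges of $B$ that are not free for any code in the three families. This determines $G-V_\gamma$, and we may assume that $\gamma$ suits $u,v$. Let $E_T$ be the event that $T^*$ separates $u$ and $v$. It now depends only on the permutations of the free edges of $T$.

Deleting the free edges cuts $B-T$ into \emph{segments}. These are plain paths, since $B-T$ is a lift of a cycle of $B_0$ that contains a vertex of colour $\gamma$. By the description in Step 4, the part of $G-T^*$ above a segment consists of $L$ disjoint paths running from above its first vertex to above its last. We call these \emph{threads}. Each is a concatenation of at most six pieces, and those containing $u$ or $v$ avoid $V_\gamma$. So $u$ and $v$ lie on different threads.

Let $e$ be any free edge of $T$. The edges above the other free edges join the threads into $L$ \emph{strands}, each containing one thread above each segment. If the threads of $u$ and $v$ lie above the same segment, their strands are different. Otherwise a free edge other than $e$ lies between the two segments on the path $(B-T)-e$. Revealing its permutation last, we see that the strands coincide with probability $1/L$.

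Given the strands, $\pi_e$ closes them up according to a uniformly random even permutation. The number of permutations of $L$ objects that have exactly two cycles, with two given objects in different cycles, is
\[
\sum_{i=1}^{L-1}\binom{L-2}{i-1}(i-1)!\,(L-i-1)!=(L-1)!.
\]
All of these are even, as $L$ is even. So given all permutations except $\pi_e$, the probability of $E_T$ is $2/L$ if $u$ and $v$ are on different strands, and zero otherwise. Of two distinct codes $T,T'$, one has a free edge that the other lacks, and we can take this edge as $e$. Therefore
\[
\mathbb P(E_T)\geq\frac2L\Big(1-\frac1L\Big),\qquad\mathbb P(E_T\cap E_{T'})\leq\frac4{L^2}.
\]

Let $Y$ count the events $E_T$ that occur in one family. The family has at least $n^2\geq L^2$ members, so by Chebyshev's inequality
\[
\mathbb P(Y=0)\leq\frac{\mathbb EY^2}{(\mathbb EY)^2}-1\leq\frac1{\mathbb EY}+\Big(1-\frac1L\Big)^{-2}-1=O(1/L).
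\]
The three families depend on disjoint sets of permutations, so all three fail with probability $O(L^{-3})$, as required.
\end{proof}

By Claims \ref{sparse}, \ref{free2} and \ref{add2}, together with Claim \ref{delete}, the graph $G$ is whp a $P_n$-IS graph of girth at least $g$. This proves Theorem \ref{main}.

We have made no attempt to optimise how large $n$ must be. It remains open to determine the finite set of $n$ for which no cubic $P_n$-IS graph exists.

\end{document}
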